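# Global regularity for rotating three-dimensional fluids with arbitrarily degenerate viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible Navier–Stokes equations on $\mathbb R^3$ with Coriolis parameter $\Omega$ and viscosity $\operatorname{div}(A\nabla u)$, where $A$ is any constant nonnegative symmetric matrix. Every divergence-free Schwartz datum generates a global smooth solution once $|\Omega|$ is large enough. No symmetry is assumed, and the threshold is uniform for bounded $A$. In particular, the result covers viscosity in a single, arbitrary direction. We also prove that the inviscid limit holds in $L^\infty$, uniformly for all time, with a rate.

## 1. Introduction

Consider
$$
\partial_tu+u\cdot\nabla u+\Omega\,e_3\times u+\nabla p=\operatorname{div}(A\nabla u),\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0 \tag{1.1}
$$
on $\mathbb R^3$. Here $A\ge0$ is a constant symmetric matrix, and $\nu$ denotes its largest eigenvalue.

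### Previous results

* **Viscosity in both horizontal directions.** Chemin, Desjardins, Gallagher and Grenier [2] proved global existence for large data and fast rotation. Feng, Wang and Wu [3] extended this to fractional horizontal dissipation, in the sharp range of Sobolev spaces. These thresholds depend on a positive lower bound for the viscosity.
* **No viscosity.** Guo, Pausader and Widmayer [5] proved global existence for small, localized, axisymmetric data. Ren and Tian [13] removed the axisymmetry.
* **Small isotropic viscosity.** For $A=\nu I$ and axisymmetric data, Ko [7] obtained a threshold independent of $\nu$, and the inviscid limit on finite time intervals. The non-axisymmetric case is raised there as a further problem.
* **Viscosity in one direction.** Without rotation, Paicu and Zhang [12] proved small-data global existence in a strip and left the whole space open; see also [9]. To my knowledge, the whole-space problem has also been open with rotation.

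### The result

Let $S=x\cdot\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and put
$$
\|u_0\|_*=\sum_{|\gamma|+j\le3000}\|\langle x\rangle^2\partial^\gamma S^ju_0\|_{L^2}.
$$

**Theorem.** *There are absolute constants $c,C>0$ with the following property. Let $\Omega\neq0$ and $A\ge0$, and let $u_0$ be a divergence-free Schwartz field with*
$$
\|u_0\|_*\le c\,|\Omega|\,(1+\nu/|\Omega|)^{-1/4}. \tag{1.2}
$$
*Then (1.1) has a unique solution $u\in\bigcap_sC([0,\infty);H^s)$, and*
$$
\|u(t)\|_{W^{1000,\infty}}\le\frac{C\|u_0\|_*}{1+|\Omega|t},\qquad 
\|u(t)\|_{H^{1000}}\le\frac{C\|u_0\|_*}{(1+\nu t)^{1/4}}. \tag{1.3}
$$
*If $u^E$ is the solution with $A=0$ and the same $\Omega$ and $u_0$, then*
$$
\|(u-u^E)(t)\|_{H^2}\le C\nu t\,\|u_0\|_*,\qquad 
\sup_{t\ge0}\|(u-u^E)(t)\|_{L^\infty}\le C\Big(\frac{\nu}{|\Omega|}\Big)^{1/2}\|u_0\|_*. \tag{1.4}
$$

Thus a datum of any size gives a global solution when $|\Omega|\ge\max(\nu,2c^{-1}\|u_0\|_*)$. The following conclusions are new.

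1. **One-directional viscosity.** Global regularity holds for $\nu\partial_3^2u$, for $\nu\partial_1^2u$, and for every oblique direction. In the last two cases the equation lacks the rotational symmetry used in [5, 7, 13].
2. **A viscosity-independent threshold without axisymmetry.** The threshold is a fixed multiple of $|\Omega|$ for all $0\le A\le|\Omega|I$. This settles the problem raised in [7]. For $A=\nu I$ with $\nu>|\Omega|$, the classical small-data theory already applies.
3. **An inviscid limit that is uniform on $[0,\infty)$.**

For $A=0$ we recover, by a different proof, the global existence theorem of [13], under stronger localization. The case $\Omega=0$ is not covered. The number of derivatives has not been optimized.

### Method

The starting point is the idea of Wu, Yan and Zhu [15]. They treat the two-dimensional Boussinesq system with horizontal dissipation, which is the $x_2$-independent reduction of (1.1) with $\Omega=1$ and $A=e_3\otimes e_3$. They factor the linear flow into a wave group and a one-dimensional heat flow. Dispersion supplies the decay missing from the energy estimates, and the heat flow acts where dispersion is insufficient.

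In three dimensions the waves decay only like $t^{-1}$, so we also need a cancellation in the nonlinearity. With $\omega=\operatorname{curl}u$, we use
$$
t\,u\times\omega=(tu+x_3\omega)\times\omega .
$$
This is a physical-space form of the Beltrami cancellation that Ren and Tian [13] exploit in frequency space. A correction of $tu+x_3\omega$ is one of three fields $W^i$ for which we prove energy estimates. These fields also replace the lost rotational symmetry.

Our scheme needs $\|W^i\|_{L^2}$ to grow more slowly than $t^{1/3}$. Viscosity spreads wave packets over a distance $(\nu t)^{1/2}$, which alone would be too much. The one-dimensional heat decay $(\nu t)^{-1/4}$ reduces this contribution to $(\nu t)^{1/4}$. So, as in [15], both factors of the linear flow are used.

Vector fields and null forms go back to Klainerman [6]. The field $S$ was used for rotating fluids in [4, 5], and with viscosity in [7].

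## 2. Preliminaries

The reflection $x_1\mapsto-x_1$ changes the sign of $\Omega$. For $\Omega>0$, the substitution $u(t,x)=\Omega\tilde u(\Omega t,x)$ replaces $(\Omega,A)$ by $(1,A/\Omega)$. We therefore take $\Omega=1$ and write
$$
\varepsilon=\|u_0\|_*>0,\qquad \mu=(1+\nu)^{1/4},\qquad L=\operatorname{div}A\nabla .
$$
The hypothesis becomes $\mu\varepsilon\le c$. Constants implicit in $\lesssim$ are independent of $A$, $u_0$ and $t$. Repeated spatial indices are summed, except for $i$. We write $x_h=(x_1,x_2)$.

**Multipliers.** Let $\mathcal M_d$ be the class of matrix Fourier multipliers whose symbols are smooth away from $0$ and homogeneous of degree $d$. For $m\in\mathcal M_d$,
$$
Sm=m(S-d),\qquad [m,x_i]\in\mathcal M_{d-1}.
$$
Let $P$ be the Leray projector, and set
$$
\Lambda(\xi)=\frac{\xi_3}{|\xi|},\quad 
\Pi_\pm=\tfrac12\big(P\pm|D|^{-1}\operatorname{curl}\big),\quad 
\mathcal C_i=\partial_i\operatorname{curl}(-\Delta)^{-1},\quad 
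T_i=\partial_i\partial_3(-\Delta)^{-1}.
$$
Taking curls shows that $P(e_i\times f)=-\mathcal C_if$ for divergence-free $f$. The operator $\mathcal C=\mathcal C_3$ is skew-adjoint, and $\mathcal C\Pi_\pm=\pm\mathrm i\Lambda(D)\Pi_\pm$.

Write $b=(-\Delta)^{-1}u$; only derivatives of $b$ will occur. Define
$$
\Phi=\nabla b,\qquad v^i=T_iu=\partial_i\partial_3b,\qquad F=u\times\omega+\tfrac12\nabla(u\cdot v^3).
$$
The components of $u$ and $v^i$ are linear combinations of first derivatives of $\Phi$. We have $PF=-P(u\cdot\nabla u)$, so (1.1) reads
$$
(\partial_t-\mathcal C-L)u=PF. \tag{2.1}
$$

**Norms.** For $\alpha=(\gamma,j)$ put $Z^\alpha=\partial^\gamma S^j$ and $|\alpha|=|\gamma|+j$. Set
$$
|f|_l=\sum_{|\alpha|\le l}|Z^\alpha f|,\qquad \|f\|_{l,B}=\sum_{|\alpha|\le l}\|Z^\alpha f\|_B .
$$
We write $\|f\|_{l,p}$ when $B=L^p$, and $\|f\|_p$ for the plain $L^p$ norm. Fix
$$
n=1500,\qquad k=n-10,\qquad M=2n-10 .
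$$

Choose a unit vector $\sigma$ with $A\sigma=\nu\sigma$, and let $w(x)=\langle x_1\rangle^{-1/2}+\langle x_3\rangle^{-1/2}$. Define
$$
\|f\|_X=\sup_y\|w(\cdot-y)f\|_1+\Big(\int_{\sigma^\perp}\Big(\int_{\mathbb R}|f(z+r\sigma)|\,dr\Big)^2dz\Big)^{1/2},
$$
$$
\|g\|_Y=\sup_y\|w(\cdot-y)g\|_2+\sup_{z\in\sigma^\perp}\Big(\int_{\mathbb R}|g(z+r\sigma)|^2dr\Big)^{1/2}.
$$
By Cauchy–Schwarz and Sobolev embedding on $\sigma^\perp$,
$$
\|fg\|_X\le\|f\|_2\|g\|_Y,\qquad \|g\|_Y\lesssim\|g\|_{H^2},\qquad \|f\|_1+\|f\|_X\lesssim\|\langle x\rangle^2f\|_2. \tag{2.2}
$$

A *$\rho$-slab* is a set $\{x:|x\cdot\zeta-r_0|\le\rho\}$ with $|\zeta|=1$ and $r_0\in\mathbb R$.

Let $\mathcal A$ be the space of functions that stay in $L^2$ after any number of applications of the operators $\partial_p$ and $x_p\partial_q$. It is an algebra and is preserved by $\mathcal M_0$. The next lemma justifies all later computations.

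**Lemma 2.1.** *There is a unique maximal solution $u\in\bigcap_sC([0,T^*);H^s)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_\infty dt=\infty$. Moreover, $u\in C^1([0,T^*);\mathcal A)$.*

*Proof.* The first two claims follow from the classical energy method [11, Ch. 3], since $\mathcal C$ is skew-adjoint and $L\le0$ on each $H^s$.

Fix $T<T^*$. The operators $f\mapsto(Bx)\cdot\nabla f-Bf$, with $B$ in a basis of the $3\times3$ matrices, preserve divergence-free fields. Let $U_l$ collect the results of applying at most $l$ of them to $u$, and let $U_{-1}=0$. Assume inductively that $U_l$ is bounded in every $H^s$ on $[0,T]$.

Commute these operators through (2.1). To remove $P$ from the transport term, use $\operatorname{div}(u\cdot\nabla U_l)=\operatorname{div}(U_l\cdot\nabla u)$. Then $V=\nabla U_l$ solves
$$
(\partial_t+u\cdot\nabla-L)V=\sum m\operatorname{div}h,\qquad m\in\mathcal M_0 .
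$$
Each $h$ is bounded in every $H^s$. Each $\operatorname{div}h$ is a linear combination of components of $V$, $\nabla u\otimes V$, $\nabla^3U_{l-1}$ and $\nabla(U_l\otimes\nabla U_{l-1})$.

Let $\vartheta=\langle x\rangle/\langle\delta x\rangle$ with $0<\delta<1$. Its derivatives of positive order are bounded uniformly in $\delta$. Calderón's theorem [1] gives $\|[\vartheta,m']\|_{L^2\to L^2}\lesssim\|\nabla\vartheta\|_\infty$ for $m'\in\mathcal M_1$. Hence
$$
\|\vartheta\,\partial^\gamma m\operatorname{div}h\|_2\lesssim\|\vartheta\,\partial^\gamma\operatorname{div}h\|_2+\|\partial^\gamma h\|_2 .
$$
By the induction hypothesis, $\langle x\rangle\nabla U_{l-1}$ is bounded in every $H^s$. So $y=\sum_{|\gamma|\le s}\|\vartheta\partial^\gamma V\|_2^2$ satisfies $y'\le C'(1+y)$ on $[0,T]$, with $C'$ independent of $\delta$. Letting $\delta\to0$ bounds $U_{l+1}$ in every $H^s$. Thus $u$ is bounded in $\mathcal A$ on $[0,T]$, and the equation gives the time regularity. ∎

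**Lemma 2.2 (energy estimate).** *Let $l\le M$. Suppose that $f$ is divergence-free and*
$$
(\partial_t-\mathcal C-L)f+P(u\cdot\nabla f)=H+(A\nabla)_ih .
$$
*There is an energy $E\approx\|f\|_{l,2}^2$ such that*
$$
E'\lesssim\Big(\|H\|_{l,2}+\sum_{\substack{l_1,l_2\le l\\ l_1+l_2\le l+1}}\big\||u|_{l_1}|f|_{l_2}\big\|_2\Big)\|f\|_{l,2}+\nu\|h\|_{l,2}^2 .
$$

*Proof.* Take $E=\sum_{|\gamma|+j\le l}\lambda^j\|\partial^\gamma S^jf\|_2^2$, and let $\mathcal D=\sum_{|\gamma|+j\le l}\lambda^j\|A^{1/2}\nabla\partial^\gamma S^jf\|_2^2$.

The operators $Z^\alpha$ commute with $P$ and $\mathcal C$. The terms $\mathcal CZ^\alpha f$ and $u\cdot\nabla Z^\alpha f$ are orthogonal to $Z^\alpha f$. The commutator $[Z^\alpha,u\cdot\nabla]f$ gives the displayed sum.

Since $S^jL=L(S-2)^j$, viscosity contributes at most $-(2-C\lambda^{1/2})\mathcal D$. This is at most $-\mathcal D$ for a small absolute constant $\lambda$. After integration by parts, the term containing $h$ contributes at most $C\nu^{1/2}\|h\|_{l,2}\mathcal D^{1/2}$. Young's inequality finishes the proof. ∎

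**Lemma 2.3 (interpolation).** *For $B\in\{L^1,L^2,X\}$ and $l_0<l<l_1\le M$,*
$$
\|f\|_{l,B}\lesssim\|f\|_{l_0,B}^{1-\theta}\|f\|_{l_1,B}^{\theta},\qquad \theta=\frac{l-l_0}{l_1-l_0}.
$$

*Proof.* For $Z\in\{\partial_1,\partial_2,\partial_3,S\}$, the flow $e^{sZ}$ is uniformly bounded on $B$ for $0\le s\le1$. Taylor's formula gives
$$
\|Zg\|_B\lesssim s^{-1}\|g\|_B+s\|Z^2g\|_B,\qquad 0<s\le1 .
$$
So the nondecreasing sequence $a_l=\|f\|_{l,B}$ satisfies $a_l\lesssim s^{-1}a_{l-1}+sa_{l+1}$. Choosing $s=(a_{l-1}/a_{l+1})^{1/2}$ gives $a_l^2\lesssim a_{l-1}a_{l+1}$, and the claim follows by iteration. ∎

## 3. The wave kernel

The uniform rate $t^{-1}$ is known [8]. We need to know also that it is attained only near two planes, and that the waves carry little energy in any slab.

**Lemma 3.1.** *Let $\chi$ be smooth and supported in $\{1/2\le|\xi|\le2\}$. For $t>0$ let*
$$
K(t,x)=\int e^{\mathrm ix\cdot\xi\pm\mathrm it\Lambda(\xi)}\chi(\xi)\,d\xi .
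$$
*Then, for every $\rho$-slab $\Gamma$,*
$$
|K(t,x)|\lesssim\langle t\rangle^{-1}w(x),\qquad \|K(t)\|_{L^2(\Gamma)}\lesssim(\rho/t)^{10/21}. \tag{3.1}
$$
*The constants depend only on bounds for finitely many derivatives of $\chi$.*

*Proof.* By reflection, take the sign $+$.

*Step 1.* If $\xi_h\ne0$, the Hessian of $\Lambda$ restricted to the plane spanned by $\xi$ and $e_3$ has determinant $-|\xi_h|^2|\xi|^{-6}$. If $\xi_h=0$, its horizontal block is $-\xi_3|\xi|^{-3}I$. So the Hessian has rank at least two everywhere. By the stationary phase theorem for such phases ([10], [14, Ch. VIII]), uniformly in $x$,
$$
|K|\lesssim\langle t\rangle^{-1}. \tag{3.2}
$$
If $t\le1$ or $|x|\ge4t$, integration by parts gives $|K|\lesssim\langle x\rangle^{-2}$.

*Step 2.* Let $x_h\neq0$. Write $\xi=r\eta$ with
$$
\eta=s\frac{x}{|x|}+\sqrt{1-s^2}\,(e'\cos\varphi+e''\sin\varphi).
$$
Here $(x/|x|,e',e'')$ is an orthonormal basis with $e'\cdot e_3=|x_h|/|x|$ and $e''\cdot e_3=0$. Then
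$$
K=\int_{-1}^1e^{\mathrm itsx_3/|x|}\int_0^{2\pi}e^{\mathrm it\sqrt{1-s^2}\,\frac{|x_h|}{|x|}\cos\varphi}\,g(|x|s,\eta)\,d\varphi\,ds,
$$
where $g(\tau,\eta)=\int_0^\infty e^{\mathrm ir\tau}\chi(r\eta)r^2dr$ satisfies $|g|+|\nabla_\eta g|\lesssim\langle\tau\rangle^{-2}$. Van der Corput's lemma in $\varphi$ yields
$$
|K|\lesssim\Big(\frac{|x|}{t|x_h|}\Big)^{1/2}\int_{-1}^1\frac{\langle|x|s\rangle^{-2}}{(1-s^2)^{1/4}}\,ds\lesssim(t|x||x_h|)^{-1/2}. \tag{3.3}
$$

*Step 3.* From $\nabla\Lambda=e_3/|\xi|-\xi_3\xi/|\xi|^3$ we get $\partial_3\Lambda=|\xi||\nabla\Lambda|^2$. Therefore
$$
\partial_{\xi_3}e^{\mathrm it\Lambda}=-|\xi|(\Delta\Lambda)e^{\mathrm it\Lambda}-\mathrm it^{-1}|\xi|\,\Delta_\xi e^{\mathrm it\Lambda}.
$$
Integrating by parts,
$$
x_3K=\mathrm i\int e^{\mathrm ix\cdot\xi+\mathrm it\Lambda}\big(\partial_3\chi-|\xi|\chi\Delta\Lambda\big)d\xi+\frac1t\int e^{\mathrm it\Lambda}\Delta_\xi\big(|\xi|\chi e^{\mathrm ix\cdot\xi}\big)d\xi .
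$$
Apply (3.2) and (3.3) to the integrals on the right. For $t\ge1$ we obtain
$$
|K|\lesssim\min\Big(1,\frac{1+|x|^2/t}{|x_3|}\Big)\,\min\big(t^{-1},(t|x||x_h|)^{-1/2}\big).
$$
If $|x|^2\le t$, this is $\lesssim t^{-1}\langle x_3\rangle^{-1}$. If $|x|^2\ge t$, the inequality $\min(1,z)\le z^{1/2}$ gives
$$
|K|\lesssim t^{-1}\Big(\frac{|x|}{|x_h||x_3|}\Big)^{1/2}\lesssim t^{-1}\big(|x_h|^{-1/2}+|x_3|^{-1/2}\big).
$$
Together with Step 1, this proves the first bound in (3.1).

*Step 4.* Let $\delta=1/21$. Use (3.3) for $|x|\le4t$ and Step 1 for $|x|\ge4t$. This gives
$$
|K|^2\lesssim t^{\delta-1}\Upsilon(x),\qquad \Upsilon(x)=|x|^{-1-\delta}|x_h|^{-1}.
$$
The normal of $\Gamma$ has a component $|\zeta_i|\ge1/2$. Lines parallel to $e_i$ therefore meet $\Gamma$ in intervals of length at most $4\rho$. Since $\Upsilon$ is even in $x_i$ and decreasing in $|x_i|$, we have $\int_\Gamma\Upsilon\le\int_{|x_i|\le2\rho}\Upsilon$. The integral of $\Upsilon$ over the other two variables equals $C_i|x_i|^{-\delta}$ with $C_i<\infty$. Hence $\int_\Gamma|K|^2\lesssim(\rho/t)^{1-\delta}$. ∎

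## 4. Structure of the nonlinearity

For $i=1,2,3$ define
$$
W^i=\operatorname{curl}(x_iu)+t(\delta_{i3}+T_i)u=x_i\omega+e_i\times u+t\delta_{i3}u+tv^i. \tag{4.1}
$$
Let
$$
Q_l(f,g)=\partial_3f\,\partial_lg-\partial_lf\,\partial_3g .
$$
A *null term* is a vector field whose components are constant linear combinations of expressions $Q_l(f,g)$, where $f$ and $g$ are components of $\Phi$, $\nabla\Phi$ or $\nabla^2\Phi$. The restriction to two derivatives will prevent a loss of regularity in the estimate for $W^i$.

**Lemma 4.1.** *The fields $v^i\cdot\nabla u$ and $u\cdot\nabla v^i$ are null terms. So are*
$$
G^i=v^i_j\nabla u_j-\tfrac12\nabla(u\cdot v^i),\qquad \operatorname{curl}\operatorname{curl}G^i,\qquad D^i=\Delta(u\cdot\nabla v^i)+\partial_i\partial_3(u\cdot\nabla u).
$$

*Proof.* Direct expansion gives three identities:
$$
(\partial_3f)\cdot\nabla g=Q_l(f_l,g)\qquad\text{if }\operatorname{div}f=0, \tag{4.2}
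$$
$$
(\operatorname{curl}f)\cdot\nabla\partial_3g=\epsilon_{plq}\,Q_l(\partial_pg,f_q), \tag{4.3}
$$
$$
\partial_i\partial_3f\,\Delta g-\Delta f\,\partial_i\partial_3g=Q_l(\partial_if,\partial_lg)+Q_l(\partial_lf,\partial_ig)-Q_i(\partial_lf,\partial_lg). \tag{4.4}
$$
Let $\psi=\operatorname{curl}b$, so that $u=\operatorname{curl}\psi$. For $v^i\cdot\nabla u$, use (4.2) with $(f,g)=(\partial_ib,u)$. For $u\cdot\nabla v^i$, use (4.3) with $(f,g)=(\psi,\partial_ib)$.

Next,
$$
G^i=-\tfrac12\big(\partial_i\partial_3b_j\,\Delta\nabla b_j-\Delta b_j\,\partial_i\partial_3\nabla b_j\big).
$$
By (4.4), this is a combination of vector fields $Q_l(f,\nabla g)$ with $f,g$ components of $\Phi$. The curl of such a field has components $\epsilon_{pqr}Q_l(\partial_qf,\partial_rg)$. After a second curl, each argument carries at most two derivatives.

Finally, $\Delta v^i=-\partial_i\partial_3u$, so the two top-order terms in $D^i$ cancel:
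$$
D^i=\Delta u\cdot\nabla v^i+2\partial_ju\cdot\nabla\partial_jv^i+\partial_iu\cdot\nabla\partial_3u+\partial_3\partial_iu\cdot\nabla u+\partial_3u\cdot\nabla\partial_iu .
$$
For the first three terms use (4.3) with $(f,g)=(\Delta\psi,\partial_ib)$, $(\partial_j\psi,\partial_j\partial_ib)$ and $(\partial_i\psi,u)$. For the last two use (4.2) with $(f,g)=(\partial_iu,u)$ and $(u,\partial_iu)$. ∎

**Lemma 4.2.** *We have*
$$
tF=(W^3-e_3\times u)\times\omega-tG^3+t\,v^3\cdot\nabla u \tag{4.5}
$$
*and*
$$
(\partial_t-\mathcal C-L)W^i+P(u\cdot\nabla W^i)=H^i-2(A\nabla)_i\,\omega, \tag{4.6}
$$
*where*
$$
H^i=P(W^i_j\nabla u_j)-tPG^i+tP\big(u\cdot\nabla v^i-T_i(u\cdot\nabla u)\big)+B^i,
$$
$$
B^i=P\big(u_i\omega+u\cdot\nabla(e_i\times u)-(e_i\times u)_j\nabla u_j\big)-\mathcal C_i(u\times\omega).
$$

*Proof.* Since $\omega\times\omega=0$, (4.1) gives $t\,u\times\omega=(W^3-e_3\times u-tv^3)\times\omega$. Now (4.5) follows from the identity $f\times\omega=f_j\nabla u_j-f\cdot\nabla u$.

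Let $\mathcal J_if=\operatorname{curl}(x_if)+t(\delta_{i3}+T_i)f$, so that $W^i=\mathcal J_iu$. For divergence-free $f\in\mathcal A$,
$$
\mathcal C\operatorname{curl}(x_if)=P\partial_3(x_if)=\delta_{i3}f+P(x_i\partial_3f),
$$
$$
\operatorname{curl}(x_i\mathcal Cf)=P(x_i\partial_3f+e_i\times\mathcal Cf)=P(x_i\partial_3f)-T_if .
$$
The difference of these two expressions is $(\delta_{i3}+T_i)f$. Hence $\mathcal J_i$ commutes with $\partial_t-\mathcal C$ on divergence-free fields. Also $\mathcal J_iLu=LW^i-2(A\nabla)_i\omega$. Therefore
$$
(\partial_t-\mathcal C-L)W^i=\mathcal J_iP(u\times\omega)-2(A\nabla)_i\omega .
$$
The nonlinear term is
$$
\mathcal J_iP(u\times\omega)=P\big(x_i\operatorname{curl}(u\times\omega)\big)-\mathcal C_i(u\times\omega)-t(\delta_{i3}+T_i)P(u\cdot\nabla u).
$$
Since $\omega\cdot\nabla u=\omega_j\nabla u_j$,
$$
x_i\operatorname{curl}(u\times\omega)=(x_i\omega_j)\nabla u_j-u\cdot\nabla(x_i\omega)+u_i\omega .
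$$
Substitute $x_i\omega=W^i-e_i\times u-t\delta_{i3}u-tv^i$. The projector annihilates $u_j\nabla u_j$, and the two terms $\pm t\delta_{i3}P(u\cdot\nabla u)$ cancel. What remains is (4.6). ∎

Let $R=x_1\partial_2-x_2\partial_1$. We never commute $R$ through the equation. Define
$$
\mathcal W(t)=\sum_i\|(1-\Delta)W^i\|_{k,2},
$$
$$
\Theta=|W^3|_k+|u|_k+\frac t{|x|}\Big(|\Phi|_{k+3}+\sum_{|\alpha|\le k,\ |\beta|\le2}|R\,\partial^\beta Z^\alpha\Phi|\Big).
$$
Induction on the number of factors $S$ shows that $\mathcal W\approx\sum_i\sum_{|\alpha|\le k}\|Z^\alpha W^i\|_{H^2}$.

**Lemma 4.3.** *For each null term $\mathcal N$,*
$$
t|\mathcal N|_k+t|F|_k\lesssim\Theta\,|\Phi|_{k+3}. \tag{4.7}
$$
*Moreover,*
$$
\|\Theta\|_2\lesssim\mathcal W+\|u\|_{k+2,2}+t\big\||x|^{-1}|\Phi|_{k+3}\big\|_2. \tag{4.8}
$$

*Proof of (4.7).* Let $z=\nabla f\times\nabla g$ and $x^\perp=e_3\times x$. Then
$$
x\times z=(Sg)\nabla f-(Sf)\nabla g,\qquad x^\perp\times z=(Rg)\nabla f-(Rf)\nabla g .
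$$
The vectors $x$ and $x^\perp$ are orthogonal and $|x^\perp|=|x_h|\le|x|$. Hence $|x_h||z|\le|x\times z|+|x^\perp\times z|$. Also $|x_3||e_3\times z|\le|x\times z|+|x_h||z|$. Since $|Q_l(f,g)|\le|e_3\times z|$, we obtain
$$
|x||Q_l(f,g)|\lesssim(|Sf|+|Rf|)|\nabla g|+|\nabla f|(|Sg|+|Rg|).
$$
The Leibniz rule holds for $\partial_pQ_l$, and
$$
SQ_l(f,g)=Q_l(Sf,g)+Q_l(f,Sg)-2Q_l(f,g).
$$
This proves the bound for $\mathcal N$. The bound for $F$ follows from (4.5) and Lemma 4.1.

*Proof of (4.8).* Only the terms containing $R$ need an argument. Put $J^\pm=x\pm t(\nabla\Lambda)(D)$. Since $\nabla\Lambda\times\xi=e_3\times\xi/|\xi|$, we have the identity
$$
tRf=\mp\,x\cdot(J^\pm\times\nabla)|D|f. \tag{4.9}
$$
Since $\Pi_\pm\omega=\pm|D|\Pi_\pm u$ and $|D|(\partial_i\Lambda)(D)=\delta_{i3}+T_i$, formula (4.1) can be written as
$$
W^i-e_i\times u=J_i^+\Pi_+\omega+J_i^-\Pi_-\omega .
$$
Given $\tilde m\in\mathcal M_{d+1}$ with $d\ge0$, apply $m=\pm\tilde m|D|^{-1}\Pi_\pm\in\mathcal M_d$ to this identity. We get
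$$
J_i^\pm\tilde m\,\Pi_\pm u=m(W^i-e_i\times u)-[m,x_i]\omega .
$$
The same holds with $(u,W^i)$ replaced by $(S^ju,S^jW^i)$, because $S$ commutes with $\mathcal J_i$.

Now let $m'\in\mathcal M_{d-1}$. Apply (4.9) to $f=m'\Pi_\pm S^ju$ with the matching sign, and take $\tilde m=\partial_p|D|m'$. This gives
$$
t\big\||x|^{-1}R\,m'S^ju\big\|_2\lesssim\sum_i\||D|^dS^jW^i\|_2+\||D|^dS^ju\|_2 .
$$
Each $\partial^\beta Z^\alpha\Phi$ in the definition of $\Theta$ is a sum of terms $m'S^ju$ with $j\le k$ and $d+j\le k+2$. This proves (4.8). ∎

## 5. Proof of the theorem

We run a continuity argument on the nonlinearity $F$. Assume that on $[0,T]\subset[0,T^*)$,
$$
\|F(t)\|_{n,B}\le\varepsilon\langle t\rangle^{-\kappa_B}\qquad\text{for }B\in\{L^1,L^2,X\}, \tag{5.1}
$$
where
$$
\kappa_{L^1}=\tfrac7{10},\qquad\kappa_{L^2}=\tfrac{17}{10},\qquad\kappa_X=\tfrac{31}{30}.
$$
We show that $\varepsilon$ on the right of (5.1) can be replaced by $C\mu\varepsilon^2$.

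### Step 1. Dispersive and dissipative decay

We claim that, for $0<t\le T$ and every $\rho$-slab $\Gamma$,
$$
\|\Phi\|_{n,2}\lesssim\varepsilon,\qquad \|u\|_{n,2}\lesssim\varepsilon(1+\nu t)^{-1/4}, \tag{5.2}
$$
$$
\|\Phi\|_{n-4,\infty}\lesssim\varepsilon\langle t\rangle^{-1}, \tag{5.3}
$$
$$
\big\||\Phi|_{n-4}\big\|_{L^2(\Gamma)}\lesssim\varepsilon(\rho/t)^{1/3}, \tag{5.4}
$$
$$
t\big\||x|^{-1}|\Phi|_{n-4}\big\|_2\lesssim\varepsilon t^{2/7}. \tag{5.5}
$$

We have $Se^{tL}=e^{tL}(S-2tL)$, and $S$ commutes with $e^{\pm\mathrm it\Lambda(D)}$. By Duhamel's formula, $Z^\alpha\Phi$ is therefore a finite sum of terms
$$
m\,e^{\pm\mathrm it\Lambda(D)}\mathcal H(t)g_0+\int_0^tm\,e^{\pm\mathrm i(t-s)\Lambda(D)}\mathcal H(t-s)g(s)\,ds. \tag{5.6}
$$
Here $m\in\mathcal M_{-1}$, $\mathcal H(t)=(tL)^le^{tL}$ with $l\le|\alpha|$, and $(g_0,g)=(Z^{\alpha'}u_0,Z^{\alpha'}F)$ with $|\alpha'|\le|\alpha|$. The same representation holds for $Z^\alpha u$ with $m\in\mathcal M_0$. By (2.2), $\|u_0\|_{n,B}\lesssim\varepsilon$ for all three spaces $B$.

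Diagonalizing $A$ shows that $\mathcal H(t)$ is convolution with a measure whose total variation is bounded independently of $t$ and $A$. So $\mathcal H(t)$ is uniformly bounded on the translation-invariant spaces $L^1$, $L^2$ and $X$. Its symbol is $O(e^{-\nu t(\sigma\cdot\xi)^2/2})$. The one-dimensional heat estimate along $\sigma$ thus gives
$$
\|\mathcal H(t)h\|_2\lesssim\min\big(\|h\|_2,\ (\nu t)^{-1/4}\|h\|_X\big).
$$

*Proof of (5.2).* The bound for $u$ follows from the last inequality, because $\kappa_{L^2}>1$ and $\kappa_X>1$. For $m\in\mathcal M_{-1}$ we have
$$
\|mg(s)\|_2\lesssim\|g\|_{6/5}\le\|g\|_1^{2/3}\|g\|_2^{1/3}\lesssim\varepsilon\langle s\rangle^{-31/30}.
$$
This is integrable in $s$, which gives the bound for $\Phi$.

*Proof of (5.3).* Let $|\alpha|\le n-4$. In (5.6), replace $(g_0,g)$ by $(1-\Delta)^2(g_0,g)$ and $m$ by $m(1-\Delta)^{-2}$. The new $g$ is still controlled by (5.1). The Littlewood–Paley piece of $m(1-\Delta)^{-2}e^{\pm\mathrm it\Lambda(D)}$ at frequency $2^j$, $j\in\mathbb Z$, has kernel
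$$
\mathcal K_j(t,x)=2^{2j}\langle2^j\rangle^{-4}K_j(t,2^jx),
$$
where $K_j$ satisfies (3.1) uniformly in $j$. Since $w(2^jx)\le(1+2^{-j/2})w(x)$, we have $\sum_j|\mathcal K_j|\lesssim\langle t\rangle^{-1}w$. By the definition of $X$, (5.6) is bounded pointwise by a constant times
$$
\varepsilon\langle t\rangle^{-1}+\varepsilon\int_0^t\langle t-s\rangle^{-1}\langle s\rangle^{-31/30}ds\lesssim\varepsilon\langle t\rangle^{-1}.
$$

*Proof of (5.4).* Put $a=10/21$. Translates of $\rho$-slabs are $\rho$-slabs. So Minkowski's inequality with (3.1), and Plancherel's theorem, give
$$
\|\mathcal K_j(t)*h\|_{L^2(\Gamma)}\lesssim\langle2^j\rangle^{-4}\min\big(p_j(t)\|h\|_1,\ 2^{-j}\|h\|_2\big),\qquad p_j(t)=2^{j/2}(2^j\rho/t)^a .
$$
In (5.6), use the first bound for $s\le\tau$ and the second for $s\ge\tau$. For every $\tau>0$,
$$
\int_0^{\min(\tau,t)}(t-s)^{-a}s^{-7/10}ds\lesssim t^{-a}\tau^{3/10},\qquad\int_\tau^\infty s^{-17/10}ds\lesssim\tau^{-7/10}.
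$$
The $j$-th piece of the integral in (5.6) therefore has $L^2(\Gamma)$ norm
$$
\lesssim\varepsilon\langle2^j\rangle^{-4}\big(p_j(t)\tau^{3/10}+2^{-j}\tau^{-7/10}\big).
$$
With $\tau=2^{-j}/p_j(t)$, this is
$$
\lesssim\varepsilon\langle2^j\rangle^{-4}p_j(t)^{7/10}2^{-3j/10}=\varepsilon\langle2^j\rangle^{-4}2^{23j/60}(\rho/t)^{1/3}.
$$
The term containing $g_0$ obeys the same bound, by taking a geometric mean of the two estimates. Summing over $j$ proves (5.4).

*Proof of (5.5).* Let $\rho_0=t^{4/7}$. Use (5.3) on $\{|x|\le\rho_0\}$ and (5.4) on the dyadic shells outside this ball. Then
$$
\big\||x|^{-1}|\Phi|_{n-4}\big\|_2\lesssim\varepsilon t^{-1}\rho_0^{1/2}+\varepsilon t^{-1/3}\rho_0^{-2/3}\lesssim\varepsilon t^{-5/7}.
$$

### Step 2. The highest norms

Apply Lemma 2.2 with $f=u$, $l=M$ and $H=h=0$. If $l_1+l_2\le M+1$, then $\min(l_1,l_2)\le n-5$. So (5.3) gives $E'\lesssim\varepsilon\langle t\rangle^{-1}E$. For $c$ small, it follows that
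$$
\|u\|_{M,2}\lesssim\varepsilon\langle t\rangle^{1/8}.
$$
By the definition of $F$, we have $|F|_{M-3}\lesssim(|u|_{M-2}+|v^3|_{M-2})^2$. Sobolev embedding and (2.2) give
$$
\|F\|_{M-3,B}\lesssim\|u\|_{M,2}^2\lesssim\varepsilon^2\langle t\rangle^{1/4},\qquad B\in\{L^1,L^2,X\}. \tag{5.7}
$$

### Step 3. The weighted fields

By (4.8), (5.2) and (5.5),
$$
\|\Theta\|_2\lesssim\mathcal W+\varepsilon\langle t\rangle^{2/7}.
$$
Apply $1-\Delta$ to (4.6). The field $f=(1-\Delta)W^i$ satisfies the equation of Lemma 2.2 with
$$
h=-2(1-\Delta)\omega,\qquad H=(1-\Delta)H^i+P[\Delta,u\cdot\nabla]W^i .
$$

The terms of $H$ without an explicit factor $t$ contain at most two derivatives of $W^i$ and at most three of $u$. Their $\|\cdot\|_{k,2}$ norm is
$$
\lesssim\|\Phi\|_{k+4,\infty}\big(\mathcal W+\|\Phi\|_{k+4,2}\big)\lesssim\varepsilon\langle t\rangle^{-1}(\mathcal W+\varepsilon).
$$
The remaining terms of $H$ are exactly
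$$
-tPG^i-t\operatorname{curl}\operatorname{curl}G^i+tP(u\cdot\nabla v^i)+tT_iPF-tPD^i .
$$
Both $P$ and $T_i$ are bounded in $\|\cdot\|_{k,2}$. By Lemma 4.1, (4.7) and (5.3), these terms have norm $\lesssim\varepsilon\langle t\rangle^{-1}\|\Theta\|_2$.

Finally, the heat decay in (5.2) gives
$$
\nu\|h\|_{k,2}^2\lesssim\nu\|u\|_{k+3,2}^2\lesssim\varepsilon^2\nu^{1/2}t^{-1/2}.
$$

Apply Lemma 2.2 with $l=k$, bound the commutator sum by $C\|u\|_{k,\infty}\mathcal W$, and add over $i$. We obtain an energy $E\approx\mathcal W^2$ with
$$
E'\lesssim\varepsilon\langle t\rangle^{-1}E+\varepsilon^3\langle t\rangle^{-3/7}+\varepsilon^2\nu^{1/2}t^{-1/2}.
$$
Also $E(0)\lesssim\varepsilon^2$, since $W^i(0)=\operatorname{curl}(x_iu_0)$. Take $c$ so small that the coefficient of $E$ is at most $\frac1{4(1+t)}$. Gronwall's inequality then gives $E\lesssim\varepsilon^2(\langle t\rangle^{4/7}+\nu^{1/2}\langle t\rangle^{1/2})$. Hence
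$$
\|\Theta\|_2\lesssim\mu\varepsilon\langle t\rangle^{2/7}. \tag{5.8}
$$

### Step 4. Improving the bounds on $F$

Let $t\ge1$ and $|\alpha|\le k+3$. Decompose each of the two summands of $w(\cdot-y)$ over dyadic slabs. By (5.4),
$$
\|w(\cdot-y)Z^\alpha\Phi\|_2^2\lesssim\varepsilon^2\sum_{\rho=1,2,4,\dots}\rho^{-1}(\rho/t)^{2/3}\lesssim\varepsilon^2t^{-2/3}.
$$
A tube of radius one around a line parallel to $\sigma$ lies in a $1$-slab. Use Sobolev embedding on its cross-section and (5.4), noting that $k+5\le n-4$. This bounds the $L^2$ norm of $Z^\alpha\Phi$ on the line by $C\varepsilon t^{-1/3}$. Thus
$$
\|\Phi\|_{k+3,Y}\lesssim\varepsilon t^{-1/3}.
$$

By (4.7), $|F|_k\lesssim t^{-1}\Theta|\Phi|_{k+3}$. Estimate $\Theta$ by (5.8), and estimate $|\Phi|_{k+3}$ in $L^2$, $L^\infty$ and $Y$ in turn. We get
$$
\|F\|_{k,1}\lesssim\mu\varepsilon^2t^{-5/7},\qquad\|F\|_{k,2}\lesssim\mu\varepsilon^2t^{-12/7},\qquad\|F\|_{k,X}\lesssim\mu\varepsilon^2t^{-22/21}.
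$$
Each decay exponent equals $\kappa_B+\frac1{70}$. Using (5.7) for $t\le1$, we conclude that on $[0,T]$,
$$
\|F\|_{k,B}\lesssim\mu\varepsilon^2\langle t\rangle^{-\kappa_B-1/70}. \tag{5.9}
$$

To return to order $n$, interpolate between (5.9) and (5.7) by Lemma 2.3, with
$$
\theta=\frac{n-k}{M-3-k}=\frac{10}{1497}<\frac1{140}.
$$
The loss in the decay exponent is $\theta(\kappa_B+\frac1{70}+\frac14)<2\theta<\frac1{70}$. Therefore, for $c$ small,
$$
\|F\|_{n,B}\le C\mu\varepsilon^2\langle t\rangle^{-\kappa_B}\le\tfrac12\varepsilon\langle t\rangle^{-\kappa_B}. \tag{5.10}
$$

### Step 5. Conclusion

The first inequality in (5.7) does not use (5.1). It shows that (5.1) holds strictly at $t=0$. By Lemma 2.1 and the same product estimates, the norms in (5.1) are continuous in time. So (5.10) implies that (5.1) holds on all of $[0,T^*)$.

By (5.3), $\|\nabla u\|_\infty$ is then bounded, and Lemma 2.1 gives $T^*=\infty$. After rescaling, (5.2) and (5.3) give (1.3).

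It remains to prove (1.4). Hypothesis (1.2) also holds with $A=0$, so $u^E$ is global and satisfies (1.3). With $\Omega=1$, the difference $z=u-u^E$ solves
$$
(\partial_t-\mathcal C)z+P(u\cdot\nabla z+z\cdot\nabla u^E)=Lu,\qquad z(0)=0 .
$$
The $H^2$ energy estimate and (1.3) give
$$
\frac d{dt}\|z\|_{H^2}\le\frac{C\varepsilon}{1+t}\|z\|_{H^2}+C\nu\varepsilon .
$$
If $C\varepsilon\le1/2$, Gronwall's inequality yields $\|z\|_{H^2}\lesssim\varepsilon\nu t$. Combining this with the decay of $u$ and $u^E$,
$$
\|z(t)\|_\infty\lesssim\varepsilon\min(\nu t,t^{-1})\le\varepsilon\nu^{1/2}.
$$
Rescaling gives (1.4). ∎
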